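\documentclass{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\SL}{{\rm SL_2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Membership in discrete subgroups of ${\rm SL_2}(\mathbb{C})$]{Constructive membership for finitely generated discrete subgroups of ${\rm SL_2}(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which, from finitely many generators of a discrete subgroup $G\le\SL(\cc)$ and the isomorphism type of $G$, decides whether a given matrix lies in $G$, and if so writes it as a word in the generators. The group may be geometrically infinite, and may have cusps and torsion. This settles the constructive membership problem for discrete and free subgroups of $\SL$ over the one remaining local field. The method computes the Dirichlet domain of $G$ in any ball, and the limit set to any accuracy. It also shows that a finitely generated Kleinian group with computable entries has computably bounded distortion, although the distortion of a discrete and free two-generated group can outgrow any prescribed function.
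\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete subgroup of $\SL$ over a local field, given by finitely many generators. The constructive membership problem asks whether a further matrix $C$ lies in $G$ and, if it does, for a word representing it. Over $\rr$ it was solved for free groups of rank two by Eick, Kirschmer and Leedham-Green \cite{EKL}, and in general by Markowitz \cite{MarR}. Over non-archimedean local fields it was solved for free groups of rank two by Conder \cite{Con}, and for free groups of any rank in \cite{MarT}. Each of these algorithms finds a fundamental domain with finitely many sides, and then uses the side pairings to move a point back into it. Nothing comparable is possible in high degree, since ${\rm SL_4}(\zz)$ has finitely generated subgroups with unsolvable membership problem \cite{Mih}. Many related questions are collected in \cite{KDK}.

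The remaining local field is $\cc$, and here this approach breaks down. A finitely generated discrete subgroup of $\SL(\cc)$, even a free one of rank two, can be geometrically infinite, and then it has no finite-sided fundamental polyhedron. Riley's procedure \cite{Ril}, which builds a fundamental domain until Poincar\'e's theorem applies, runs forever on such a group. An exhaustive search would need a bound for the word length of an element in terms of its norm, and no general bound exists (Proposition~\ref{wild}). The solution of the membership problem inside $3$-manifold groups \cite{FW} does not apply either, because $\langle G,C\rangle$ need not be discrete.

We solve the problem for all finitely generated discrete subgroups of $\SL(\cc)$ by a single algorithm (Algorithm~\ref{member}). Its input consists of the generators, the matrix $C$, and a finite presentation of some group isomorphic to $G$. For a discrete and free group, the last item is just the rank. The algorithm uses only exact arithmetic and comparisons, so it applies to arbitrary complex entries in the Blum--Shub--Smale model, and it runs on a Turing machine when the entries are algebraic. Its main step (Algorithm~\ref{dirichlet}) computes the Dirichlet domain inside any given ball, and certifies that no face has been missed.

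The idea is to cut the degenerate ends off the quotient manifold. What remains is described by finitely many faces, and this description is correct unless some undiscovered element of $G$ identifies two points near the cut. We do not know how far out a cut has to be for this to be impossible. We therefore test many cuts at once, and use Tarski's decision procedure to prove that they cannot all fail.

Two geometric ingredients come from the study of limits of Kleinian groups. The use of the covering theorem of Thurston and Canary to embed degenerate ends is due to Anderson and Canary \cite{AC}. Completing a partial manifold to a covering space, by attaching pieces of the target, is a device used by Biringer and Souto \cite[Section 4]{BS}. The new points are the conversion of these arguments into a finite test, in the presence of cusps, and the proof that the test eventually succeeds.

We do not decide whether $G$ is discrete. That problem is unsolvable in the Blum--Shub--Smale model \cite{Kap} and, as far as we know, is open for algebraic entries. We also obtain no bound on the running time.

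\medskip

Section 2 collects the facts we need about real algebraic computation and hyperbolic $3$-manifolds. In Section 3 we prove a criterion for a finite set of elements to determine part of the Dirichlet domain, and study the cuts to which it applies. Section 4 contains the main algorithm and the proof that it halts. In Section 5 we allow torsion, solve the constructive membership problem, and give the applications to limit sets and distortion.

\section{Background}

Our algorithms receive the real and imaginary parts of the matrix entries, and may perform field operations and comparisons on them exactly. A set or function is \textit{semialgebraic} if it is defined by a first-order formula in the language of ordered fields, with these real numbers as parameters. Such formulae can be enumerated, and Tarski's procedure decides whether a sentence of this kind is true in $\rr$. A semialgebraic set has finitely many connected components, each of them semialgebraic. See \cite{BPR} for these facts.

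We use the model $\hh^3=\{(z,t):z\in\cc,\ t>0\}$ with base point $o=(0,1)$, and put
$$c(x)=\cosh d(o,x),\qquad B(R)=\{x\in\hh^3: c(x)\le R\}.$$
The action of $\SL(\cc)$ and the function $\cosh d(x,y)$ are semialgebraic. The Euclidean norm of $g\in\SL(\cc)$ satisfies $\|g\|^2=2c(go)$.

\textit{Until the end of Section 4, $G\le\SL(\cc)$ is finitely generated, discrete, torsion-free and non-abelian, and is given with a finite presentation on its generators.} Thus $G$ is non-elementary and acts freely on $\hh^3$. We write $N=\hh^3/G$, and $\bar x$ for the image in $N$ of $x\in\hh^3$. For $y\in N$ we put $c(y)=\cosh d(\bar o,y)$. Our general reference for Kleinian groups is \cite{MT}.

Fix two generators $A,B$ of $G$ which do not commute, and for $g\in\SL(\cc)$ let
$$J(g)=|\tr^2 g-4|+|\tr[g,A]-2|+|\tr[g,B]-2|.$$
This function is continuous and semialgebraic, and $J(I)=0$.

\begin{prop}\label{jorg}
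If $g\in G$ and $g\ne I$, then $J(g)\ge1$.
\end{prop}
\begin{proof}
The centraliser of $g$ is abelian, so $g$ fails to commute with $A$ or with $B$. It generates a non-elementary discrete group with that element, and J\o rgensen's inequality \cite{Jor} applies.
\end{proof}

We call a parabolic element $p\in G$ \textit{primitive} if its centraliser in $G$ is $\langle p\rangle$. For such $p$ define
$$t_p(x)=\bigl(2\cosh d(x,px)-2\bigr)^{-1/2},\qquad H_p=\{x: t_p(x)>1\}.$$
In coordinates where $p$ acts as $z\mapsto z+1$, the function $t_p$ is the height. So $H_p$ is a horoball, and $d(x,px)<1$ for $x\in H_p$. By Shimizu's lemma, $H_p$ and $H_q$ are disjoint unless $q=p^{\pm1}$.

\medskip

A \textit{cusp system} for a discrete torsion-free group is an invariant family of open horoballs with disjoint closures, one based at each parabolic fixed point. The images in $N$ of the horoballs of a cusp system for $G$ are the \textit{cusps}. There are finitely many, each of rank one or two, and we denote their complement by $N^0$.

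There is a compact set $Q\subseteq N^0$, called a \textit{relative core}, which contains the boundaries of the rank two cusps and has the following property: $N^0\setminus Q$ has finitely many components, and each is a neighbourhood of exactly one end of $N^0$; see \cite{Bon,McC}. An end is \textit{geometrically finite} if some neighbourhood of it misses the convex core of $N$, and \textit{degenerate} otherwise. Shrinking the horoballs changes neither the set of ends nor their types. We write
\begin{itemize}
\item $E$ for the union of the degenerate components of $N^0\setminus Q$;
\item $F$ for the union of the other components and the rank two cusps.
\end{itemize}
Then $N$ is the disjoint union of $Q$, $E$, $F$ and the rank one cusps.

\begin{thm}\label{ends}
Let $e$ be a degenerate end of $N^0$.
\begin{enumerate}[label={$(\arabic*)$}]
\item Some neighbourhood of $e$ lies in the convex core, and the injectivity radius of $N$ is bounded above on it.
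\item If $V$ is a connected neighbourhood of $e$, then the image of $\pi_1(V)$ in $G$ is non-elementary.
\item Let $G'$ be a discrete torsion-free group containing $G$. Then either the covering $N\to\hh^3/G'$ is finite-to-one on a neighbourhood of $e$, or a finite cover of $\hh^3/G'$ has finite volume and fibres over the circle, with fibre group of finite index in $G$.
\end{enumerate}
\end{thm}
\begin{proof}
The manifold $N$ is tame \cite{Ago,CG}, so $e$ is simply degenerate \cite{Bon,Can1}. In particular every neighbourhood of $e$ contains curves homotopic to infinitely many distinct closed geodesics, which gives $(2)$. The bound in $(1)$ is a corollary of the filling theorem of \cite{Can2}, and $(3)$ is the covering theorem of that paper.
\end{proof}

The presentation of $G$ enters the main algorithm only through the next result, which is elementary when $G$ is free.

\begin{prop}\label{conj}
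One can decide whether two pairs $(a,b)$ and $(a',b')$ of words are simultaneously conjugate in $G$, and find a conjugator if they are. One can also decide whether a word represents a primitive parabolic element.
\end{prop}
\begin{proof}
By Scott's core theorem and Thurston's hyperbolisation theorem, $G$ is isomorphic to a geometrically finite group. It is therefore biautomatic \cite[Theorem 11.4.1]{ECH}. A biautomatic structure with uniqueness can be found by enumerating candidates. Indeed, an automatic structure can be verified from the presentation \cite[Chapter 5]{ECH}. A proposed left multiplier is then correct exactly when it defines a function which commutes with the right multipliers and has the correct value at the identity, and this is decidable.

For given $a$ and $a'$, the normal forms of the solutions of $ga=a'g$ now form a computable regular language. Intersecting two such languages proves the first claim. Taking $a=a'=p$ yields generators for the centraliser of $p$; see \cite{GS}. If $p$ is parabolic, then these act as translations of a horosphere, and we check whether each is an integer multiple of the translation $p$.
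\end{proof}

\section{Dirichlet domains of discrete subgroups}

Here we define the cuts mentioned in the introduction. We show that a sound cut determines the Dirichlet domain in a ball (Proposition~\ref{glue}), and that sound cuts exist arbitrarily far out in the degenerate ends (Proposition~\ref{exist}). We then show that distant cuts are unaffected by certain enlargements of $G$ (Proposition~\ref{embed}).

\medskip

Let $S\subseteq G$ be \textit{symmetric}, meaning that $I\in S=S^{-1}$. Define
$$D_S=\{x\in\hh^3: d(x,o)\le d(x,so)\text{ for all }s\in S\},$$
and for $x\in D_S$ let $S(x)=\{s\in S: d(x,so)=d(x,o)\}$. The set $D_S$ is closed and convex, and contains the \textit{Dirichlet domain} $D_G$. For $x\in D_G$ we have $G(x)=\{g: x\in gD_G\}$, and the segment $[o,x]$ projects to a minimising geodesic in $N$.

Call $x\in D_S$ \textit{regular} if
$$s^{-1}x\in D_S\quad\text{and}\quad S(s^{-1}x)=s^{-1}S(x)\qquad\text{for all }s\in S(x).$$
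In that case each $s^{-1}x$ is regular too, and the rule $x\sim s^{-1}x$ for $s\in S(x)$ is an equivalence relation on regular points. It preserves the distance to $o$.

\begin{lem}\label{chart}
Let $S$ be finite. The regular points form an open subset of $D_S$. Their quotient by $\sim$ is Hausdorff, and the natural map $f$ from this quotient to $N$ is a local homeomorphism.
\end{lem}
\begin{proof}
Let $x$ be regular, and let $U$ be a small open ball about $x$ which embeds in $N$. We may assume that, for $y\in U$ and $s\in S(x)$, the points of $So$ nearest to $s^{-1}y$ all lie in $S(s^{-1}x)o=s^{-1}S(x)o$. Let $T(y)$ be the set of $s\in S(x)$ minimising $d(y,so)$. For $s\in S(x)$ we then have $s^{-1}y\in D_S$ exactly when $s\in T(y)$, and in this case $S(s^{-1}y)=s^{-1}T(y)$.

Hence the points $s^{-1}y$ with $s\in T(y)$ are regular and form one equivalence class $\kappa(y)$. The map $\kappa$ is continuous on each of the finitely many closed pieces $U\cap sD_S$, with $s\in S(x)$, and so on $U$. It is open, because for open $U'\subseteq U$ the preimage of $\kappa(U')$ in $D_S$ is $D_S\cap S(x)^{-1}U'$. Since $f(\kappa(y))=\bar y$, the map $f$ is a local homeomorphism. Distinct classes are disjoint finite sets, so they have disjoint neighbourhoods of the form $\kappa(U)$.
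\end{proof}

We give the quotient the hyperbolic metric for which $f$ is a local isometry. In the chart $\kappa$ the function $d(o,\cdot)$ becomes the distance to $S(x)o$, so it is $1$-Lipschitz along paths in the quotient.

Now let $S$ be finite and symmetric, and let $\varphi\colon D_S\to[0,1]$ be semialgebraic. Put
$$W=\{x\in D_S: 0<\varphi(x)<1\},\qquad K=W\setminus\bigcup_p H_p,$$
where $p$ runs over the primitive parabolic elements of $S$. We call $(S,\varphi)$ a \textit{cut of radius $R$} if the following conditions hold.
\begin{enumerate}[label={(C\arabic*)}]
\item If $\varphi(x)<1$, then $x$ is regular and $\varphi$ is constant on the class of $x$.
\item The function $\varphi$ is Lipschitz.
\item For some integer $\rho\ge R$, the function $\varphi$ vanishes on $D_S\cap B(\rho)$, and the sets $S(x)$ with $x\in D_S\cap B(\rho)$ together generate $G$.
\item The set $K$ is bounded.
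\item If $p,q\in S$ are primitive parabolic elements, and $g\in G$ satisfies $gqg^{-1}=p$ and $gW\cap W\neq\varnothing$, then $g\in S$.
\end{enumerate}
A \textit{defect} of the cut is a matrix $h\in\SL(\cc)\setminus S$ such that $d(x,hy)\le1$ for some $x,y\in K$. The defects form a bounded semialgebraic set. The cut is \textit{sound} if none of its defects lies in $G$.

\begin{lem}\label{enum}
The cuts of radius $R$ can be enumerated by an algorithm.
\end{lem}
\begin{proof}
We run through finite sets of words and formulae for $\varphi$. Proposition~\ref{conj} identifies the primitive parabolic elements of $S$. Conditions (C1), (C2) and (C4) are then first-order. For (C2), note that a bounded function on a convex set is Lipschitz exactly when $(\varphi(x)-\varphi(y))^2$ is at most a constant multiple of $\cosh d(x,y)-1$. If (C3) holds, then we can confirm it by searching for $\rho$ and for words expressing the generators of $G$.

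In (C5), the solutions of $gqg^{-1}=p$ form the empty set or a coset $\langle p\rangle g_0$, which we can find. Take coordinates in which $p$ acts as $z\mapsto z+1$. Since $p^{\pm1},q^{\pm1}\in S$, the function $\re z$ stays within $1/2$ of its value at $o$ on $D_S$, and within $1/2$ of its value at $go$ on $gD_S$. This leaves at most three elements of the coset to be tested.
\end{proof}

Given a cut, let $M$ be the quotient of $\{\varphi<1\}$ by $\sim$, and let $M_0$ be the component of $M$ containing the class of $o$. The next result plays the part of Poincar\'e's theorem. The second half of its proof adapts the gluing argument of \cite[Section 4]{BS}.

\begin{prop}\label{glue}
If $(S,\varphi)$ is a sound cut of radius $R$, then $f$ is injective on $M_0$, and $D_S\cap B(R)=D_G\cap B(R)$.
\end{prop}
\begin{proof}
We first show that $f$ is injective on the image $W'$ of $W$ in $M$. Suppose that $x=gy$, where $x,y\in W$ and $g\in G$. We claim that $g\in S$. If $x,y\in K$, then this follows from soundness. Otherwise, by symmetry, we may assume that $y\in H_q$ for a primitive parabolic $q\in S$. Then $x\in H_p$, where $p=gqg^{-1}$, and so $d(x,px)<1$. If $x$ were in $K$, soundness would give $p\in S$, contrary to the definition of $K$. Hence $x\in H_{p'}$ for a primitive parabolic $p'\in S$. Shimizu's lemma gives $p=(p')^{\pm1}\in S$, and the claim follows from (C5). Now
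$$d(x,go)=d(y,o)\le d(y,g^{-1}o)=d(x,o)\le d(x,go),$$
so $g\in S(x)$ and $x\sim y$, as required.

The function $\varphi$ descends to $M$, where it is $L$-Lipschitz along paths for some $L>0$. Moreover,
\begin{equation}\label{complete}
\text{a half-open path of finite length in $M$ converges if $\sup\varphi<1$ on it.}
\end{equation}
Indeed $d(o,\cdot)$ is bounded on such a path, so the path stays in the image of a compact subset of $\{\varphi<1\}$.

Define $\theta\colon N\to\rr/\zz$ by $\theta(f(w))=\varphi(w)$ for $w\in W'$, and by $\theta=0$ outside the open set $f(W')$. Let $w\in W'$ and $\delta=\min\{\varphi(w),1-\varphi(w)\}$. By \eqref{complete}, every path from $f(w)$ of length less than $\delta/L$ lifts to $W'$. So $f(w)$ is at distance at least $\delta/L$ from $N\setminus f(W')$, and it follows that $\theta$ is $L$-Lipschitz. Consider the covering space
$$\widetilde N=\{(y,u)\in N\times\rr:\ \theta(y)=u \bmod 1\}$$
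of $N$, and its open subset $N^+=\{u>0\}$. The map $w\mapsto(f(w),\varphi(w))$ identifies $W'$ with $\{0<u<1\}$. Glue $M$ to $N^+$ along this open set, and call the result $\widehat M$.

The functions $\varphi$ and $u$ combine to a function $u$ on $\widehat M$ which is Lipschitz along paths. It equals $0$ on $M\setminus W'$ and is at least $1$ on $N^+\setminus W'$, so $\widehat M$ is Hausdorff. Along a half-open path of finite length in $\widehat M$, the function $u$ has a limit. If this limit is less than $1$, then the path converges by \eqref{complete}. Otherwise the path eventually lies in the closed subset $\{u\ge1/2\}$ of $\widetilde N$, and again converges. Thus $\widehat M$ is complete, and the local isometry $\widehat M\to N$ restricts to a covering on each component.

For $x\in D_S\cap B(\rho)$ and $s\in S(x)$, the segments $[o,x]$ and $[s^{-1}x,o]$ form a loop in $M_0$ whose image in $N$ represents $s$. By (C3), the component of $\widehat M$ containing $M_0$ therefore covers $N$ with degree one. So $f$ is injective on $M_0$.

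Finally let $x\in D_S\cap B(R)$, and choose $g\in G$ with $gx\in D_G$. Both $x$ and $gx$ lie in the convex set $D_S\cap B(R)$, whose image lies in $M_0$. Hence $x\sim gx$. The two points are then equally far from $o$, and so $x\in D_G$.
\end{proof}

To construct cuts, we need to know that the Dirichlet domain has only finitely many faces over $F$. This takes some care, because a rank one cusp can join a geometrically finite end to a degenerate one.

\begin{lem}\label{finite}
Fix a cusp system and a relative core. The set $D^F=\{x\in D_G:\bar x\in F\}$ meets only finitely many translates $gD_G$ and finitely many horoballs $H_p$.
\end{lem}
\begin{proof}
We first find $r_0$ with the following property:
\begin{equation}\label{noreturn}
\begin{gathered}
\text{once a minimising geodesic from $\bar o$ has met $E$}\\
\text{at distance more than $r_0$ from $\bar o$, it never meets $F$.}
\end{gathered}
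\end{equation}
Lift each rank one cusp to $\{t>1\}$, with stabiliser translating in the real direction. For large $b$, each of the parts $\im z>b$ and $\im z<-b$ of the horosphere projects into a single component of $N^0\setminus Q$. Choose $r_0$ so that $Q$ and the images of the strips $|\im z|\le b$ lie within $r_0$ of $\bar o$. A geodesic violating \eqref{noreturn} misses $Q$ after time $r_0$, so it must then cross a rank one cusp from one of these two parts to the other. It passes over $\im z=0$ at some height $t$, having travelled more than $r_0+\log t$. But that point is within $r_0+\log t$ of $\bar o$, which is a contradiction.

If the lemma fails, then there are points $x_k\in D^F$ such that either
\begin{enumerate}[label={$(\alph*)$}]
\item $x_k\in g_kD_G$, with the $g_k\in G$ distinct; or
\item $x_k\in H_{p_k}$, with these horoballs distinct.
\end{enumerate}
In the ball model, the half-spaces $\{x:d(x,g_ko)\le d(x,o)\}$ in case $(a)$, and the horoballs in case $(b)$, have Euclidean diameters tending to zero. So we may assume that $x_k$ converges to a limit point $\xi$ of $G$, and that $g_ko\to\xi$ in case $(a)$.

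The ray $[o,\xi)$ lies in $D_G$. It projects to a minimising ray whose distance from the convex core tends to zero. If this ray met $N^0$ at arbitrarily late times, then it would meet the interior of $E$ at distance more than $r_0$ from $\bar o$. The same would hold for the image of $[o,x_k]$ for large $k$, contrary to \eqref{noreturn}. So the ray eventually stays in a cusp, and $\xi$ is a parabolic fixed point.

Change coordinates so that $\xi=\infty$, its horoball is $\{t>1\}$, and its stabiliser $P$ contains a real translation. Write $o=(w,u)$ and $x_k=(z_k,t_k)$. Since $x_k\in D_G$, no point of $Pw$ is nearer to $z_k$ than $w$ is. So $\re z_k$ is bounded if $P$ has rank one, and $z_k$ is bounded if $P$ has rank two. In the rank one case we also have $t_k\le1$. We claim that, after passing to a subsequence and possibly replacing $z$ by $-z$,
\begin{equation}\label{side}
\begin{gathered}
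\text{$P$ has rank one, $\im z_k\to-\infty$, and}\\
\text{$\im z$ is unbounded below on the limit set.}
\end{gathered}
\end{equation}

In case $(b)$, we may assume that the horoballs $H_{p_k}$ are based at limit points other than $\infty$. They have bounded Euclidean diameter by Shimizu's lemma. Thus $|z_k|\to\infty$ and $z_k$ stays within bounded distance of the limit set, which gives \eqref{side}.

In case $(a)$, write $g_ko=(w_k,u_k)$. The heights $u_k$ are bounded, so $|w_k|\to\infty$. No point of $Pw_k$ is nearer to $z_k$ than $w_k$ is. Hence $P$ has rank one and $\re w_k$ is bounded, and we may assume that $\im w_k\to-\infty$. The horoballs of the cusp system are locally finite, so only finitely many $P$-orbits in $Go$ lie above any positive height. Therefore $u_k\to0$. The equation $d(x_k,g_ko)=d(x_k,o)$ gives
$$|z_k-w_k|^2\le\frac{u_k}{u}\bigl(|z_k-w|^2+1+u^2\bigr),$$
so $z_k/w_k\to1$ and $\im z_k\to-\infty$. The points $g_ko$ stay within bounded distance of the convex hull of the limit set, and this gives the last part of \eqref{side}.

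Vertical lines over limit points lie in that convex hull. So by \eqref{side}, the part of the horosphere where $\im z$ is very negative projects into $E$. For large $k$ the segment $[o,x_k]$ rises high into the horoball, and then leaves it through this part, at distance more than $r_0$ from $o$. As $\bar x_k\in F$, this contradicts \eqref{noreturn}.
\end{proof}

\begin{prop}\label{exist}
Given $R$, there are a cusp system and a relative core with the following property. For every sufficiently large integer $m$, there is a sound cut of radius $R$ for which the closure of $K$ projects into $\{y\in E: c(y)\ge m\}$.
\end{prop}
\begin{proof}
The sets $G(x)$ with $x\in D_G$ together generate $G$. As $G$ is finitely generated, those with $x\in B(\rho)$ suffice for some integer $\rho\ge R$. Choose an integer $\tau\ge1$ such that every $t_p$ is at most $\tau$ on $B(\rho)$. Take a cusp system whose rank one horoballs are the sets $\{t_p>\tau+1\}$, and a relative core $Q$. Let $m>\rho$ be so large that $c<m$ on $Q$.

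For $a\in\rr$ write $[a]=\max\{0,\min\{a,1\}\}$. The function $\psi=\max_p[t_p-\tau]$, taken to be zero if there is no primitive parabolic element, is Lipschitz and descends to $N$. Define $\Phi\colon N\to[0,1]$ by
$$\Phi=\max\{\psi,[c-m]\}\ \text{ on }E,\qquad \Phi=\psi\ \text{ elsewhere}.$$
The two formulae agree on the frontier of $E$, where either $c<m$ or $\psi=1$. So $\Phi$ is Lipschitz. Every $x\in D_G$ with $\Phi(\bar x)<1$ lies in the closed set
$$Z=\bigl(D_G\cap B(m+1)\bigr)\cup D^F.$$
Let $r$ be the radius of $B(m+1)$. By Lemma~\ref{finite}, there is a finite symmetric set $S\subseteq G$ which contains
\begin{itemize}
\item every $g$ such that $gD_G$ meets $Z$;
\item every primitive parabolic $p$ such that $H_p$ meets $Z$;
\item every $g$ such that $d(o,go)\le2r+1$.
\end{itemize}
For $x\in Z$ we have $S(x)=G(x)$, so $D_S$ and $D_G$ coincide near $x$. They also coincide in $B(m+1)$. Put $\varphi(x)=\Phi(\bar x)$ on $D_G$, and $\varphi=1$ on $D_S\setminus D_G$.

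Near a point of $Z$ the function $\varphi$ is the pullback of $\Phi$, and near any other point it is constant. This gives (C2). Conditions (C1) and (C3) follow from the equality $S(x)=G(x)$ on $Z$ and the choice of $\rho$ and $\tau$. Condition (C5) holds because $W\subseteq Z$. If $x\in K$, then $x$ lies in no horoball $H_p$, so $\psi(x)=0$. Hence $\bar x\in E$ and $m<c(x)<m+1$. This proves (C4) and the claim about the closure of $K$. Any defect $h$ satisfies $d(o,ho)\le2r+1$, so no defect lies in $G$.

It remains to check that $\varphi$ is semialgebraic. Define $\psi_S$ like $\psi$, but using only those $p$ which lie in $S$. It is semialgebraic and agrees with $\psi$ on $Z$. The set
$$X=\{x\in D_S:\ c(x)\ge m,\ t_p(x)\le\tau+1\text{ for all primitive parabolic }p\in S\}$$
is semialgebraic, and $X^F=\{x\in D^F:c(x)\ge m\}$ is a closed subset of it. Points of $X$ close to a given point of $X^F$ lie in $D_G$ and project into $E\cup F$, in which $F$ is open. So $X^F$ is also open in $X$. It is therefore a union of components of $X$, and is semialgebraic. Finally, $\varphi=\psi_S$ on $X^F$, and $\varphi=\max\{\psi_S,[c-m]\}$ on $D_S\setminus X^F$.
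\end{proof}

The last result of this section is a variant of the embedding theorem for degenerate ends in \cite{AC}. Its hypothesis on $G'$ is chosen so that it can be imposed by decidable conditions.

\begin{prop}\label{embed}
Let $G'$ be a discrete torsion-free group containing $G$. Suppose that every $h\in G'$ for which $G\cap h^{-1}Gh$ is non-abelian lies in $G$. Let $h_i\in G'$ and $x_i,y_i\in\hh^3$ satisfy $d(x_i,h_iy_i)\le1$, where $\bar x_i$ and $\bar y_i$ lie in $E$ and leave every compact set. Then $h_i\in G$ for all large $i$.
\end{prop}
\begin{proof}
Let $\pi\colon N\to N'=\hh^3/G'$ be the covering map. For small $\varepsilon$, the $\varepsilon$-thin horoballs of $G'$ form a cusp system for $G'$. Those based at parabolic fixed points of $G$ form a cusp system for $G$, and we may assume that they lie at depth at least $1$ inside the original horoballs. Passing to this system, we can replace $x_i$ by $h_iy_i$. Thus $\pi(\bar x_i)=\pi(\bar y_i)$.

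In the second alternative of Theorem~\ref{ends}$(3)$, a lattice in $G'$ normalises a non-abelian subgroup of $G$. By hypothesis that lattice lies in $G$, which is impossible when $E\ne\varnothing$. So the degenerate ends have a closed neighbourhood $U\subseteq N^0$ on which $\pi$ is finite-to-one and the injectivity radius is at most some $\iota$. We may take its frontier $\partial U$ in $N^0$ to be compact.

A horoball of the system for $G'$ which is not in the system for $G$ has trivial stabiliser in $G$, so it embeds in $N^0$. Each of its points is joined inside it, by a path of length $\iota+1$, to a point of injectivity radius greater than $\iota$. So it can meet $U$ only within $\iota+1$ of $\partial U$. After shrinking $U$, we therefore have $\pi(U)\subseteq(N')^0$. Every lift to $N$ of a path in $(N')^0$ lies in $N^0$. Such a lift can leave $U$ only through $\partial U$.

The restriction of $\pi$ to $U$ is proper. Otherwise some divergent sequence in $U$ would have images converging to a point $y\in(N')^0$. Lifting short paths from these images to $y$ would give infinitely many preimages of $y$ in $U$.

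Consequently each degenerate end has a connected neighbourhood $V\subseteq U$ such that $\pi(V)$ misses $\pi(\partial U)$. For large $i$, the point $\bar y_i$ lies in one such $V$, and $\bar x_i\in U$. Take a loop in $V$ based at $\bar y_i$, and project it to $N'$. Any lift of the result which starts in $U$ stays in $U$. So $\pi_1(V,\bar y_i)$ permutes the finite set $U\cap\pi^{-1}(\pi(\bar y_i))$, and a subgroup of finite index fixes $\bar x_i$. The image of this subgroup in $G$ lies in $h_i^{-1}Gh_i$, and is non-abelian by Theorem~\ref{ends}$(2)$. Hence $h_i\in G$.
\end{proof}

\section{The algorithm}

Soundness cannot be checked directly, since it refers to all elements of $G$. We therefore treat the possible defects as unknown matrices, and impose on them more and more of the conditions that elements of $G$ must satisfy.

Call $(h_1,\dots,h_k)\in\SL(\cc)^k$ \textit{admissible} if the following hold for every matrix $v$ given by a word of length at most $k$ in the $h_i$ and the generators of $G$.
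\begin{enumerate}[label={(A\arabic*)}]
\item Either $v=I$, or $J(v^j)\ge1$ for all $j=1,\dots,k$.
\item If $a,b,a',b'\in G$ have word length at most $k$, and $(a,b)$ is not simultaneously conjugate to $(a',b')$ in $G$, then
$$J\bigl(vav^{-1}(a')^{-1}\bigr)+J\bigl(vbv^{-1}(b')^{-1}\bigr)\ge1.$$
\end{enumerate}
These conditions are closed and semialgebraic, and Proposition~\ref{conj} allows us to write them down. By Proposition~\ref{jorg}, every tuple of elements of $G$ is admissible.

\begin{alg}\label{dirichlet}
The input is a group $G$ as in Section 2 and a positive integer $R$. The output is a finite symmetric set $S\subseteq G$, given by words, such that $D_S\cap B(R)=D_G\cap B(R)$.
\begin{enumerate}[label={$(\arabic*)$}]
\item Start an enumeration $(S_1,\varphi_1),(S_2,\varphi_2),\dots$ of the cuts of radius $R$, with repetitions allowed. Set $k=1$.
\item Use Tarski's procedure to decide whether there is an admissible tuple $(h_1,\dots,h_k)$ in which each $h_i$ is a defect of $(S_i,\varphi_i)$.
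\item If there is, then increase $k$ by one and go back to $(2)$.
\item Otherwise output $S=S_1\cup\dots\cup S_k$.
\end{enumerate}
\end{alg}

\begin{thm}\label{main}
Algorithm~\ref{dirichlet} halts on every valid input, and its output is as stated.
\end{thm}
\begin{proof}
Step $(1)$ is possible by Lemma~\ref{enum} and Proposition~\ref{exist}. Suppose that the algorithm reaches step $(4)$. If each of the first $k$ cuts had a defect in $G$, then these defects would form an admissible tuple. So some $(S_i,\varphi_i)$ with $i\le k$ is sound. Since $D_G\subseteq D_S\subseteq D_{S_i}$, Proposition~\ref{glue} shows that the output is correct.

Now suppose that the algorithm never halts. For each $k$, let $(h_{1,k},\dots,h_{k,k})$ be a tuple as in step $(2)$. The defects of any one cut form a bounded set. Hence, along a diagonal subsequence of the values of $k$, each $h_{i,k}$ converges to some $h_i\in\SL(\cc)$. Put
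$$G'=\langle G,h_1,h_2,\dots\rangle.$$

Each instance of (A1) or (A2) holds for all large $k$, and passes to the limit. By (A1), every $v\in G'$ other than $I$ has $J(v^j)\ge1$ for all $j\ge1$. Since $J<1$ near $I$, the group $G'$ is discrete and torsion-free. Next let $v\in G'$, and suppose that $G\cap v^{-1}Gv$ contains elements $a,b$ which do not commute. By (A2), some $g\in G$ conjugates $(a,b)$ to $(vav^{-1},vbv^{-1})$. Then $g^{-1}v$ commutes with $a$ and $b$, so it equals $\pm I$. As $G'$ is torsion-free, $v=g\in G$. Thus $G'$ satisfies the hypothesis of Proposition~\ref{embed}.

For each large $m$, let $i=i(m)$ be an index of the sound cut given by Proposition~\ref{exist}. Passing to the limit in the definition of a defect, we obtain points $x_m,y_m$ with $d(x_m,h_iy_m)\le1$, whose images lie in $\{y\in E:c(y)\ge m\}$. By Proposition~\ref{embed}, we can fix $m$ so that $h_i$ is equal to some $g\in G$. Then $J(h_{i,k}g^{-1})\to0$ along our subsequence, and (A1) forces $h_{i,k}=g$ for large $k$. So $g$ is a defect of a sound cut, which is a contradiction.
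\end{proof}

If $G$ is geometrically finite, then the cuts of Proposition~\ref{exist} have $K=\varnothing$. They have no defects at all, and the algorithm stops once it meets one, much as Riley's procedure does. When there are degenerate ends, the point beyond which Proposition~\ref{embed} applies depends on the unknown group $G'$. This is why step $(2)$ treats several cuts together, and why the proof gives no estimate for $k$.

\section{Generalisations and applications}

We now let $G$ be any finitely generated discrete subgroup of $\SL(\cc)$, given by generators and by a finite presentation of some group isomorphic to $G$. Two searches reduce this situation to the previous one.

First we search for words in the given generators which satisfy the relations of the presentation, and in terms of which the given generators can be expressed. Finitely generated linear groups are Hopfian, so the resulting surjection onto $G$ is an isomorphism. This gives a presentation on the given generators.

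Next, by enumerating words, we either find that $G$ is finite or meet a parabolic or loxodromic element. In the first case let $G_0$ be trivial. In the second, search for a subgroup $G_0$ of finite index, and an isomorphism from $G_0$ to the fundamental group of a triangulated compact orientable irreducible $3$-manifold. These exist by Selberg's lemma and Scott's core theorem. They can be recognised using the Reidemeister--Schreier process, Tietze transformations and the decidability of irreducibility \cite{Mat}. The manifold has infinite fundamental group, so it is aspherical and $G_0$ is torsion-free. We obtain a presentation of $G_0$ and a finite set $T$ with $G=G_0T$.

If $G_0$ is abelian, then the presentation provides a basis for it. It is trivial, cyclic, or a rank two group of parabolic elements, and in each case the norm of an element gives an explicit bound on its exponents. Membership in $G_0$ is then decided by a finite search.

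\begin{alg}\label{member}
The input consists of generators of a discrete group $G\le\SL(\cc)$, a finite presentation of a group isomorphic to $G$, and a matrix $C\in\SL(\cc)$. The output is a word representing $C$ if $C\in G$, and false otherwise.
\begin{enumerate}[label={$(\arabic*)$}]
\item Find $G_0$ and $T$ as above. If $G_0$ is abelian, then test the matrices $Ct^{-1}$, for $t\in T$, directly and stop.
\item Choose an integer $R$ with $\|Ct^{-1}\|^2\le2R$ for all $t\in T$. Apply Algorithm~\ref{dirichlet} to $G_0$ and $R$ to obtain $S$.
\item For each $t\in T$:
\begin{enumerate}[label={$(\roman*)$}]
\item Set $X=Ct^{-1}$, and let $w$ be the empty word.
\item While some $s\in S$ has $\|s^{-1}X\|<\|X\|$, replace $(X,w)$ by $(s^{-1}X,ws)$.
\item If $X=I$, then output $wt$ and stop.
\end{enumerate}
\item Output false.
\end{enumerate}
\end{alg}

\begin{thm}\label{memberthm}
Algorithm~\ref{member} halts on every valid input, and its output is as stated. From the same description of $G$ one can list, as words, all elements of $G$ up to any given norm.
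\end{thm}
\begin{proof}
In step $(3)(ii)$ the point $Xo$ stays in one $G_0$-orbit and moves strictly closer to $o$. So the loop ends, and at that moment $Xo$ lies in $D_S\cap B(R)$, which is contained in $D_{G_0}$ by Theorem~\ref{main}. The only point of $G_0o$ in $D_{G_0}$ is $o$. Hence $X\in G_0$ exactly when $X=I$. As $C=wXt$ throughout, the output is correct.

Read backwards, this shows that every $g\in G_0$ with $\|g\|^2\le2R$ is reached from $I$ by left multiplications by elements of $S$, with increasing norms. A finite search therefore lists these elements. Since $\|g\|\le\|gt\|\,\|t^{-1}\|$, taking $R$ large enough gives the list for $G=G_0T$.
\end{proof}

In particular, one can decide whether one finitely generated Kleinian group of known isomorphism type contains, or equals, another.

\medskip

Plotting fixed points produces subsets of a limit set, but does not show when the picture is complete. Sound cuts provide this information.

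\begin{thm}\label{limit}
Let $G$ be non-elementary, and given as in Algorithm~\ref{member}. For any rational $\varepsilon>0$, one can compute a finite set within Hausdorff distance $\varepsilon$ of the limit set $\Lambda$ of $G$, in the chordal metric.
\end{thm}
\begin{proof}
We may replace $G$ by $G_0$. By Theorem~\ref{memberthm} we can now decide whether a cut is sound. For a sound cut, let $Y$ be the semialgebraic set of $x\in D_S$ such that $\varphi$ vanishes on $[o,x]$. Proposition~\ref{glue} gives $Y\cap Go=\{o\}$. So if an open half-space $\Pi$ is covered by finitely many translates of $Y$, then it contains finitely many points of $Go$, and its open disc at infinity misses $\Lambda$. We enumerate the discs obtained in this way from half-spaces defined over $\qq$.

These discs cover the complement of $\Lambda$. Indeed, suppose that the closure of $\Pi$ in the compactified space misses $\Lambda$. Then $\Pi$ meets only finitely many translates $gD_G$. Let $\Sigma\subseteq D_G$ be the union of the segments from $o$ to the points of the corresponding sets $g^{-1}\Pi\cap D_G$. The closure of $\Sigma$ also misses $\Lambda$. So the functions $t_p$ are uniformly bounded on $\Sigma$, and $\Sigma$ meets the convex hull of $\Lambda$ in a bounded set. In the proof of Proposition~\ref{exist} we can thus choose $\tau$ so that $\psi=0$ on $\Sigma$. By Theorem~\ref{ends}$(1)$, we can then choose $m$ so that $\varphi=0$ on $\Sigma$. For this cut $\Sigma\subseteq Y$, so the disc of $\Pi$ is listed.

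At the same time we enumerate the fixed points of loxodromic elements, which are dense in $\Lambda$. We stop when the listed discs and the open $\varepsilon$-balls about the listed points cover the sphere. This condition is decidable, and by compactness it eventually holds. The listed points form the required set.
\end{proof}

The \textit{distortion} $\delta_G(R)$ is the greatest word length of an element $g\in G$ with $\|g\|\le R$. A complex number is \textit{computable} if some Turing machine approximates it to any requested accuracy.

\begin{cor}\label{recursive}
If a finitely generated discrete group $G\le\SL(\cc)$ has computable entries, then $\delta_G$ is bounded above by a computable function.
\end{cor}
\begin{proof}
The polynomial relations over $\qq$ between the real and imaginary parts of the entries of the generators form a finitely generated ideal. A Turing machine which stores generators of this ideal can decide whether a polynomial in these numbers vanishes. If it does not, then its sign can be found by approximation. A machine which also stores a presentation of $G$ can therefore produce the lists of Theorem~\ref{memberthm}.
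\end{proof}

The hypothesis on the entries is needed, so Corollary~\ref{recursive} cannot come from a universal bound on distortion. This is a consequence of Minsky's work on punctured torus groups, and is probably known to experts.

\begin{prop}\label{wild}
For every function $\eta\colon\nn\to\nn$, there is a discrete and free subgroup $G\le\SL(\cc)$ of rank two with $\delta_G(R)>\eta(R)$ for infinitely many $R$.
\end{prop}
\begin{proof}
Let $R_k=\lceil\exp(3^k)\rceil$, and choose integers $a_k\ge\eta(R_k)+2$. For a free basis $g_{-1},g_0$, put $g_{k+1}=g_k^{a_{k+1}}g_{k-1}$. The word length of $g_k$ is at least $a_k$, and the slopes of the $g_k$ are the convergents of an irrational number. By \cite{Min}, there is a discrete free group $\langle g_{-1},g_0\rangle$ with commutator trace $-2$ which has this number as an end invariant. By the Pivot Theorem of the same paper, the traces of the $g_k$ are bounded.

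The numbers $x=\tr g_k$, $y=\tr g_{k-1}$ and $z=\tr(g_kg_{k-1})$ satisfy $x^2+y^2+z^2=xyz$. So $z$ is bounded independently of $k$, and likewise so is $\tr(g_k^{-1}g_{k+1})$. J\o rgensen's inequality for $g_k^2$ and $g_{k-1}$ reads $|x|^2(|x^2-4|+4)\ge1$, so $x$ is bounded away from zero.

Using the Cayley--Hamilton theorem, write $g_k^{a_{k+1}}=\alpha g_k+\beta I$. Then
$$\tr g_{k+1}=\alpha z+\beta y,\qquad \tr(g_k^{-1}g_{k+1})=\alpha y+\beta(xy-z).$$
This linear system has determinant $x^2$, so $\alpha$ and $\beta$ are bounded independently of $k$. Hence $\|g_{k+1}\|$ is at most a constant multiple of $\|g_k\|\,\|g_{k-1}\|$, and $\log\|g_k\|=O(2^k)$. For large $k$ we obtain $\delta_G(R_k)\ge a_k>\eta(R_k)$.
\end{proof}

We do not know whether the isomorphism type can be omitted from the input of Algorithm~\ref{member} when the entries are algebraic. Our proof needs it to impose (A2) and to recognise cusps. Without (A2), a degenerate end could cover an end of $\hh^3/G'$ with degree greater than one, which is the phenomenon studied in \cite{BS}.

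\end{document}
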